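\documentclass[11pt,a4paper,english,aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Mg}{M_{\mathrm{gh}}}

\begin{document}

\title{Ghosts and Spontaneous Symmetry Breaking in the Nonlocal Scalar QED with Arbitrary Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how heavy the ghosts produced by spontaneous symmetry breaking in the nonlocal scalar QED can be made by a choice of the form factor. For a local potential, a mass $M$ generated by the condensate and a nonlocal scale $\Lambda\gg M$, the supremum over all entire form factors of the squared tree-level mass of the lightest ghost is $-2\Lambda^2W_{-1}(-M^2/32\Lambda^2)+O(M^2\ln(\Lambda/M))$, where $W_{-1}$ is the lower branch of the Lambert function. This is asymptotically twice the Gaussian value. For exponentials of polynomials of degree $d$, the factor $2$ becomes $2\cos\frac{\pi}{d+2}$. For any compact gauge group and any number of mixing fields with different damping form factors, we also find the necessary and sufficient condition for the absence of ghosts.
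\end{abstract}

\maketitle

\section{Introduction}

Nonlocal field theories are studied mainly because an entire form factor without zeros can damp a propagator at large Euclidean momenta without adding poles to it. This idea goes back to Efimov \cite{Efimov}. It was later applied to gauge theories and gravity \cite{Krasnikov,Tomboulis,BMS} and to the Higgs sector of the Standard Model \cite{BO}. The form factor, however, is adjusted to one particular vacuum, so the spectrum has to be examined again when a scalar field condenses.

For the scalar QED with Gaussian form factors, this was done by Gama, Nascimento, Petrov and Porf\'irio \cite{GNPP}. They solved the dispersion relations with the Lambert function, kept its principal branch, and concluded that the number of degrees of freedom is unchanged while the Goldstone field becomes massive. Hashi, Isono, Noumi, Shiu and Soler \cite{Hashi} then showed that the physical spectrum of the Gaussian model contains a ghost near the nonlocal scale, and the accompanying tower of complex poles was described by Nortier \cite{Nortier}. Koshelev and Tokareva \cite{KT} stressed that the form factor of a real scalar protects only one value of its mass. They argued that the additional states can be tolerated if they are heavy, and suggested controlling their location through the choice of the entire function. A similar tower, generated by loops in nonlocal gravity, had been deduced from Picard's theorem by Shapiro \cite{Shapiro}. The ghosts can be avoided if the scalar potential is made nonlocal as well \cite{Hashi,Modesto,Nortier,CN}. Models with a local potential nevertheless remain in use \cite{Neves}, and their ghost masses are known, to our knowledge, only for particular form factors.

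It is therefore natural to ask whether a better form factor could move the ghosts far above the nonlocal scale, or whether several form factors could cancel each other's ghosts. We show that neither happens, and we find the largest mass which the lightest ghost can have. Our method is the one behind Landau's theorem on functions omitting two values \cite{Hempel}, which has also been applied to functions taking these values finitely many times \cite{BE}. In our problem each value is taken exactly once.

The paper is organized as follows. In Section II, we define the model and obtain its gauge-invariant spectrum. In Section III, we find when ghosts appear. In Section IV, we bound the mass of the lightest one, and in Section V we construct form factors which saturate the bound. Section VI treats the ghost mass when fields with different form factors mix, and Section VII is a summary.

\section{Nonlocal Scalar QED and its Extensions}

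It costs nothing to allow for any compact gauge group and any number of real scalars. We take the signature $(+,-,-,-)$ and the Lagrangian
\begin{equation}
\label{lag}
\mathcal L=-\frac14\sum_aF^a_{\mu\nu}G_a(-\Box_c)F^{a\mu\nu}+\frac12\sum_i\phi_iK_i(-\Box_c)\phi_i-V(\phi)\ .
\end{equation}
Here $\Box_c=D^\mu D_\mu$ and $D_\mu\phi=\partial_\mu\phi+A^a_\mu T_a\phi$. The real antisymmetric generators $T_a$ include the couplings, and $V$ is an invariant potential without derivatives. The functions $G_a$ and $K_i$ of $s=p^2$ are entire, real on the real axis, and common to all components of a multiplet. We assume that the two-derivative terms have the usual sign. After moving constants into $V$ and rescaling the fields, we then have $G_a(0)=1$, $K_i(0)=0$ and $K_i'(0)=1$. The model of \cite{GNPP}, for $m<\Lambda_\phi$, is the $U(1)$ theory with
\begin{equation}
\label{gauss}
G(s)=e^{-s/\Lambda_A^2}\ ;\qquad K(s)=\frac{e^{-s/\Lambda_\phi^2}(s+m^2)-m^2}{1-m^2/\Lambda_\phi^2}\ .
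\end{equation}

Let $v$ be a minimum of $V$ and put $\phi=v+\varphi$. If we write $K_i=s+s^2Q_i(s)$ and integrate by parts, the scalar kinetic term becomes $\frac12(D\phi)^2+\frac12\Box_c\phi\cdot Q(-\Box_c)\Box_c\phi$. Since $D_\mu\phi$ vanishes in the vacuum, its quadratic part is
\begin{equation}
\frac12\,b_\mu\cdot b^\mu+\frac12\,\partial^\mu b_\mu\cdot Q(-\Box)\,\partial^\nu b_\nu\ ;\qquad b_\mu=\partial_\mu\varphi+A_\mu^aT_av\ .
\end{equation}
We split $A^a_\mu=A^{Ta}_\mu+\partial_\mu\alpha^a$ with $A^{Ta}_\mu$ transverse, and define $\chi=\varphi+\alpha^aT_av$. The invariance of $V$ gives $V''(v)T_av=0$, so that
\begin{equation}
\mathcal L_2=\frac12\,\chi\cdot\Gamma_S(-\Box)\chi-\frac12\,A^T_\mu\cdot\Gamma_V(-\Box)A^{T\mu}\ ,
\end{equation}
where
\begin{equation}
\label{kernels}
\Gamma_S(s)=\diag\big(K_i(s)\big)-V''(v)\ ;\qquad \Gamma_V(s)_{ab}=sG_a(s)\delta_{ab}-T_av\cdot T_bv\ .
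\end{equation}
No gauge has been fixed. The poles of $\Gamma_S^{-1}$ and $\Gamma_V^{-1}$ at $s\neq0$ appear in the correlators of $\Box\chi=\partial^\mu b_\mu$ and $\Box A^T_\nu=\partial^\mu F_{\mu\nu}$, which are local and invariant under the linearized gauge transformations. The Abelian models of \cite{Hashi,Neves} order the covariant derivatives differently. This adds terms containing $F_{\mu\nu}$, which vanish for longitudinal fields, so our results for $\Gamma_S$ cover these orderings too.

Note that $\Gamma_S(0)T_av=0$, so the Goldstone modes are massless for every form factor. The formula of \cite{GNPP} for $m_\pi^2$ in fact agrees with this. It reads $m_\pi^2=-\Lambda_\phi^2[x+W_0(-xe^{-x})]$ with $x=m^2/\Lambda_\phi^2$, and $W_0(-xe^{-x})=-x$ for all $x\le1$.

Let $\Gamma$ be either matrix in (\ref{kernels}), of size $n$. We call a pole of $\Gamma^{-1}$ \emph{normal} if it is real and simple and has a positive semidefinite residue. Every other pole, including a complex one, is called a \emph{ghost}, and $\Mg^2$ denotes the least value of $|s|$ at a ghost.

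For real $s$, the eigenvalues $\lambda_l(s)$ and the eigenprojectors $P_l(s)$ of $\Gamma$ can be chosen analytic \cite{Kato}. From $\Gamma^{-1}=\sum_lP_l/\lambda_l$, a real pole is normal exactly when every eigenvalue vanishing there has a positive derivative. An eigenvalue cannot have two consecutive zeros of this kind. We thus obtain two counting rules.

(A) If the disc $|s|<R$ contains no ghost, then $\det\Gamma$ has at most $n$ zeros in it, counted with multiplicity. If there are finitely many ghosts in the plane, then $\det\Gamma$ has finitely many zeros.

(B) If $\det\Gamma$ has exactly $n$ zeros in $|s|<R$ and $\Gamma(-R)<0<\Gamma(R)$, then this disc contains no ghost. Indeed, the $n$ upward crossings of the eigenvalues account for all the zeros.

\section{Tree-level Breaking of Symmetry}

In this section we find when the broken phase is free of ghosts. For one charged scalar, $\Gamma_S=\diag(K-M^2,K)$, where $M^2>0$ is the radial curvature of $V$. By Picard's theorem, a nonpolynomial $K$ takes at least one of the values $0$ and $M^2$ infinitely often, and (A) gives infinitely many ghosts. Hence the tuning of the mass term which cures a single real scalar (see \cite{Nortier}) has no analogue for a charged one.

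When several fields mix, different form factors could cancel in $\det\Gamma$, and another argument is needed. We assume, as usual, that each field has a single normal pole at $\phi=0$. Then both matrices in (\ref{kernels}) have the form
\begin{equation}
\label{mixed}
\Gamma(s)=\diag\big(e^{k_i(s)}(s-\mu_i^2)\big)-U\ .
\end{equation}
The $k_i$ are real entire functions, the $\mu_i^2$ are real, and the real symmetric matrix $U$ is the change of the mass matrix caused by the condensate. Here and in Section VI we normalize the fields by $k_i(0)=0$. In this section we suppose that each field is either local, $k_i\equiv0$, or damped, $k_i(s)\to+\infty$ as $s\to-\infty$. Let $J$ and $I$ be the sets of local and damped fields, respectively.

Suppose that there are finitely many ghosts. We eliminate the local fields by defining
\begin{equation}
\label{X}
\tilde U(s)=U_{II}+U_{IJ}\Gamma_{JJ}^{-1}(s)U_{JI}\ ;\qquad X_i(s)=\frac{e^{-k_i(s)}}{s-\mu_i^2}\ ,
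\end{equation}
and put $X=\diag(X_i)_{i\in I}$. The matrix $\tilde U$ is rational in $s$. An expansion in principal minors gives
\begin{equation}
\label{minors}
\frac{\det\Gamma\,\det X}{\det\Gamma_{JJ}}=\det(1-\tilde UX)=1+\sum_{\emptyset\ne S\subset I}r_S(s)\,e^{-k_S(s)}\ ,
\end{equation}
with $k_S=\sum_{i\in S}k_i$ and rational $r_S$. By (A), the left side has finitely many zeros and poles. It is therefore a rational function times the exponential of an entire function.

We now use Borel's theorem \cite{Borel}: exponentials of entire functions, no two of which differ by a constant, are linearly independent over the rational functions. Because of the damping, none of the $k_S$ is constant, so nothing in the sum can cancel the first term in (\ref{minors}). The left side must then equal $1$, and each group of terms with the same $k_S$ must vanish separately.

Choose $s_1<0$ such that $k_i(s_1)>0$ for all $i\in I$, and multiply $X_i$ by $t^{k_i(s_1)}$, with $t>0$. This multiplies each group by the common factor $t^{k_S(s_1)}$, so the determinant remains equal to $1$. For any fixed, sufficiently negative $s$, we obtain
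\begin{equation}
\label{unit}
\det\big(1+Y^{1/2}\tilde UY^{1/2}\big)=1\ ;\qquad Y=-\diag\big(t^{k_i(s_1)}X_i(s)\big)>0\ .
\end{equation}
By Ostrowski's theorem \cite{HJ}, the ordered eigenvalues of $Y^{1/2}\tilde UY^{1/2}$ are those of $\tilde U$ multiplied by factors not smaller than $\min_iY_{ii}$. As $t\to\infty$, the zero eigenvalues stay zero and all others diverge. This contradicts (\ref{unit}) unless $\tilde U(s)=0$. Letting $s\to-\infty$ in (\ref{X}) gives $U_{II}=0$. Since $\Gamma_{JJ}$ is negative definite at large negative $s$, it follows that $U_{JI}=0$ as well.

Conversely, if $U_{II}=U_{JI}=0$, then $\Gamma$ splits into a local block and the entries $e^{k_i}(s-\mu_i^2)$, and all poles are normal. We arrive at our first result.

\emph{The kernel (\ref{mixed}) is free of ghosts if and only if $U$ vanishes in every row belonging to a damped field. In all other cases it has infinitely many ghosts.}

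For the vector fields, this condition says that $T_av=0$ for every nonlocal gauge field. For the scalars, together with $\Gamma_S(0)T_av=0$, it gives $\mu_i^2(T_av)_i=0$ for $i\in I$. Thus, in a ghost-free vacuum no nonlocal gauge field is massive, and no nonlocal multiplet with $\mu_i^2\neq0$ takes part in the breaking.

\section{Mass of the Lightest Ghost}

We now bound $\Mg$ in a sector whose fields share one kinetic function $K(s)=s+O(s^2)$. No damping or growth condition is imposed. The propagators are $1/(K-w)$, where $w$ runs over the eigenvalues of the mass matrix. Let $E$ be a finite set of real numbers containing $0$ and at least one other value. We say that $K$ is \emph{ghost-free up to $R$} if none of the functions $1/(K-w)$, $w\in E$, has a ghost in $|s|<R$, and $\Mg^2$ is the largest such $R$. Three cases occur in the scalar QED:
\begin{itemize}
\item[(i)] the scalar sector, with $E=\{0,M^2\}$, as also for the electroweak doublet;
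\item[(ii)] the gauge field with a zero-free $G$, for which $K=sG$ and $E=\{0,M^2\}$ with $M^2=q^2v^2$, where $q$ is the charge;
\item[(iii)] the scalar sector with a quartic potential, required to be ghost-free also at $\phi=0$, for which $E=\{-M^2/2,0,M^2\}$.
\end{itemize}

To compare different form factors we need a common definition of their scale. We take the one set by the derivative expansion:
\begin{equation}
\label{scale}
h(s)\equiv\ln\frac{K(s)}{s}=\sum_{j\ge1}c_js^j\ ;\qquad \Lambda_K^{-2}=\sup_{j\geq1}|c_j|^{1/j}\ .
\end{equation}
For $K=s\exp[(-s/\Lambda^2)^d]$, this gives $\Lambda_K=\Lambda$. As a reference, take $d=1$ and $E=\{0,M^2\}$ with $M^2<\Lambda^2/e$. On a circle whose radius lies between the two real roots of $K=M^2$ we have $|K|>M^2$, so by Rouch\'e's theorem it encloses only one root. The lightest ghost is thus the second real root,
\begin{equation}
\label{gaussghost}
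\Mg^2=-\Lambda^2W_{-1}\big(-M^2/\Lambda^2\big)\ .
\end{equation}
This is the real branch discarded in \cite{GNPP}.

For a general $K$ we need two classical facts \cite{Nehari}. The first is Hurwitz's theorem: a function $s+O(s^2)$, holomorphic in $|s|<r$ and with no other zero there, takes every value of modulus less than $r/16$. The second follows from uniformization. The covering of $\mathbb C\setminus E$ associated with the cyclic group generated by a large circle is the punctured disc $0<|\zeta|<1$, and the covering map has a simple pole at $\zeta=0$. Since it omits $0$, we can write it as
\begin{equation}
\label{cover}
\Psi(\zeta)=\frac{c_E}{\zeta}\,e^{\psi(\zeta)}\ ;\qquad c_E>0\ ;\qquad\psi(0)=0\ ,
\end{equation}
where $\psi$ is holomorphic in $|\zeta|<1$ and has real coefficients. For $E=\{0,M^2\}$, $M^2/\Psi$ is the elliptic modular function $16\zeta\prod_{j\geq1}[(1+\zeta^{2j})/(1+\zeta^{2j-1})]^8$, so that
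\begin{equation}
\label{modular}
c_E=\frac{M^2}{16}\ ;\qquad\psi=8\sum_{j\ge1}(-1)^{j-1}\ln(1+\zeta^j)\ ;\qquad|\psi|\le\frac{8|\zeta|}{(1-|\zeta|)^2}\ .
\end{equation}
In general, let $w_\pm$ be the extreme points of $E$ and $\Delta=w_+-w_-$. Lifting the inclusions $\mathbb C\setminus[w_-,w_+]\subset\mathbb C\setminus E\subset\mathbb C\setminus\{w_\pm\}$ to the punctured discs and using the Schwarz lemma gives $\Delta/16\le c_E\le\Delta/4$. We define
\begin{equation}
\epsilon=\frac{\Delta}{R}\ ;\qquad L=\ln\frac{R}{c_E}\ ;\qquad r_0=16\Delta\ ;\qquad r=\frac RL\ .
\end{equation}
In this section and the next one, $\epsilon$ is small, and all implied constants depend only on the ratios between the elements of $E$.

Let $K$ be ghost-free up to $R$. By (A), it takes each $w\in E$ at most once in $|s|<R$. In particular, $h$ is holomorphic there. By Hurwitz's theorem, each $w$ is taken at a point $s_w$ with $|s_w|\le r_0$. This point is real and $K'(s_w)>0$, since the pole is normal.

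Consider a circle $|s|=t$ with $r_0<t<R$, so that $K(-t)<w_-$ and $K(t)>w_+$. We deform its upper half onto the real axis, passing above the points $s_w$ along small semicircles. Since $K'(s_w)>0$, the image of this path stays in the closed upper half-plane with $E$ removed, which is simply connected. The lower half gives the conjugate path. Hence the image of the circle is homotopic in $\mathbb C\setminus E$ to a large circle, and $K$ lifts to the covering (\ref{cover}):
\begin{equation}
K(s)=\Psi(\zeta(s))\ ;\qquad 0<|\zeta(s)|<1\quad\text{for}\quad r_0<|s|<R\ .
\end{equation}
Comparing this with $K=se^h$, we find
\begin{equation}
\label{g}
\zeta=\frac{c_E}{s}\,e^{-g}\ ;\qquad g\equiv h-\psi(\zeta)=\sum_{j\in\mathbb Z}g_js^j\ .
\end{equation}

The absence of ghosts has thus become the positivity of the harmonic function $u=-\ln|\zeta|$. Its Fourier series is $u(te^{i\theta})=\bar u(t)+\re\sum_{j\ge1}u_j(t)e^{ij\theta}$, where
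\begin{equation}
\label{fourier}
\bar u(t)=\ln\frac{t}{c_E}+\re g_0\ ;\qquad u_j(t)=g_jt^j+g_{-j}^*t^{-j}\ .
\end{equation}
Positivity gives $|u_j(t)|\le2\bar u(t)$, which extends by continuity to $t=r_0$ and $t=R$. Put $\ell=\ln(R/r_0)$ and $a=\bar u(r_0)\ge0$, so that $\bar u(R)=a+\ell$. From (\ref{fourier}),
\begin{equation}
u_j(r)=u_j(r_0)\frac{\sinh[j\ln(R/r)]}{\sinh j\ell}+u_j(R)\frac{\sinh[j\ln(r/r_0)]}{\sinh j\ell}\ .
\end{equation}
Therefore $|u_j(r)|\le2ax^j+2(a+\ell)L^{-j}$, with $x=r_0/r=16\epsilon L$. Summing over $j$, we obtain on the circle $|s|=r$
\begin{equation}
\label{lower}
u\ge\ln\frac1x-\frac{2\ell}{L-1}+\beta a\ ;\qquad\beta=1-\frac{2x}{1-x}-\frac{2}{L-1}\ .
\end{equation}
We have $\ell\le L-\ln64<L-1$, and $\beta>0$ for small $\epsilon$. It follows that
\begin{equation}
\label{delta}
\max_{|s|=r}|\zeta|\le x\,e^{2-\beta a}\ ;\qquad\delta\equiv\max_{|s|=r}|\psi(\zeta)|=O(\epsilon L)\ .
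\end{equation}

Since $h$ contains only positive powers of $s$, the Cauchy estimates for $h-g=\psi(\zeta)$ on this circle give
\begin{equation}
\label{cauchy}
|g_0|\le\delta\ ;\qquad|g_{-j}|\le\delta r^j\ ;\qquad|c_j-g_j|\le\delta r^{-j}\qquad(j\ge1)\ .
\end{equation}
As $t\to R$, the probability measures $u(te^{i\theta})d\theta/2\pi\bar u(t)$ converge weakly, because their Fourier coefficients do. Their limit $\sigma$ satisfies $u_j(R)=2(L+\re g_0)\int e^{-ij\theta}d\sigma$. Taking the real part and using (\ref{fourier}) and (\ref{cauchy}), we get
\begin{equation}
\label{moments}
\Big|c_jR^j-2L\int\cos j\theta\,d\sigma(\theta)\Big|\le\delta\,(L^j+2+L^{-j})=O(\epsilon L^{j+1})\ .
\end{equation}
For $j\ge2$, $\delta\le1$ and $L\ge2$, this implies $|c_j|R^j\le3L^j\le(2L)^j$. Together with the case $j=1$, it gives
\begin{equation}
\label{bound}
\frac{R}{\Lambda_K^2}\le2L+\delta\,\frac{(L+1)^2}{L}=2\ln\frac{R}{c_E}+O(\epsilon L^2)\ .
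\end{equation}

For $E=\{0,M^2\}$ the constants can be made explicit. Let $N=R/M^2\ge10^4$. Then $L=\ln16N>11.98$, $x<0.0192$ and $\beta>0.77$. On $|s|=r$ we have $|\zeta|<0.142\,e^{-0.77a}$ by (\ref{delta}), while (\ref{cauchy}) gives $a\ge\ln256-\delta$. Using these two inequalities in turn with (\ref{modular}), we find
\begin{equation}
a\ge0\ \Rightarrow\ \delta<1.55\ \Rightarrow\ a>3.99\ \Rightarrow\ \delta<0.06\ .
\end{equation}
Inserting $a>\ln256-0.06$ into (\ref{lower}) yields
\begin{equation}
u>\ln\frac{16N}{L}-\frac{2L}{L-1}-\frac{2x\ln256}{1-x}-0.06>\ln\frac{16N}{L}-2.46\ .
\end{equation}
Hence $|\zeta|<0.74L/N$ and $\delta<6L/N$. The correction in (\ref{bound}) is then less than $6(L+1)^2/N<0.11<2\ln(17/16)$. We can now state our second result.

\emph{If $K$ is ghost-free up to $R\gg\Delta$, its coefficients obey (\ref{moments}) for some probability measure $\sigma$, and its scale obeys (\ref{bound}). In each of the cases (i)--(iii), every entire $K\not\equiv s$ has a ghost, and}
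\begin{equation}
\label{explicit}
\Mg^2\le\max\Big\{10^4M^2,\ 2\Lambda_K^2\ln\frac{17\Mg^2}{M^2}\Big\}\ .
\end{equation}
Case (iii) is included because its set $E$ contains $\{0,M^2\}$. For example, if $\Lambda_K=100M$, no form factor gives $\Mg$ above $5.6\Lambda_K$, whereas the Gaussian one already gives $3.4\Lambda_K$.

\section{Optimal Form Factors}

Next we show that (\ref{moments}) and (\ref{bound}) cannot be improved beyond their error terms. We reverse the previous argument: we prescribe $\sigma$ and look for a function $\zeta(s)$ such that $\Psi(\zeta(s))$ continues holomorphically to the origin.

Let $\sigma$ be any probability measure on the circle, which we may take to be even in $\theta$. For $0<L'\le L$, we define
\begin{equation}
g^+(s)=2L'\sum_{j\ge1}\Big(\frac sR\Big)^j\int\cos j\theta\,d\sigma=L'\int\frac{Re^{i\theta}+s}{Re^{i\theta}-s}\,d\sigma-L'\ ,
\end{equation}
so that $\re g^+>-L'$ in $|s|<R$. We work in the Banach algebra of Laurent series $f=\sum f_js^j$ with real coefficients and norm $\|f\|=\sum|f_j|r^j$. In this norm, $\|g^+\|\le2L/(L-1)\le3$. Let $P$ be the projection onto the powers $j\le0$. For $\gamma=P\gamma$ with $\|\gamma\|\le1$, we put
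\begin{equation}
\zeta_\gamma=\frac{c_E}{s}\,e^{-g^+-\gamma}\ .
\end{equation}
Both $\|\zeta_\gamma\|$ and the Lipschitz constant of $\gamma\mapsto\zeta_\gamma$ are at most $e^4c_E/r=O(\epsilon L)$. Since $\psi$ is holomorphic and $\psi(0)=0$, there is a number $\delta'=O(\epsilon L)<1$, independent of $L'$ and $\sigma$, such that
\begin{equation}
\|\psi(\zeta_\gamma)\|\le\delta'\ ;\qquad\|\psi(\zeta_\gamma)-\psi(\zeta_{\tilde\gamma})\|\le\delta'\|\gamma-\tilde\gamma\|\ .
\end{equation}
We choose $L'=L-\delta'$. The map $\gamma\mapsto-P\psi(\zeta_\gamma)$ is a contraction, so it has a fixed point, with $\|\gamma\|\le\delta'$. At this point,
\begin{equation}
\label{hnew}
h\equiv g^++\gamma+\psi(\zeta_\gamma)=g^++(1-P)\psi(\zeta_\gamma)
\end{equation}
contains only positive powers. It extends to $|s|\le r$, where $|h|\le4$.

The function $\gamma$ extends to $|s|\ge r$ with $|\gamma|\le\delta'$. Thus $\zeta_\gamma$ extends without zeros to $r\le|s|<R$, and there
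\begin{equation}
-\ln|\zeta_\gamma|\ge\ln\frac{|s|}{c_E}-L'-\delta'=\ln\frac{|s|}{R}\ .
\end{equation}
So $\limsup|\zeta_\gamma|\le1$ at the outer boundary, while $|\zeta_\gamma|$ is small at the inner one. The maximum principle gives $|\zeta_\gamma|<1$ in the whole annulus, and we may define
\begin{equation}
K(s)=se^{h(s)}\quad(|s|\le r)\ ;\qquad K(s)=\Psi(\zeta_\gamma(s))\quad(r\le|s|<R)\ .
\end{equation}
By (\ref{hnew}), the two expressions agree on $|s|=r$, so $K$ is holomorphic in $|s|<R$ by Morera's theorem. In the annulus it omits $E$, because $\Psi$ does. On $|s|=r$ we have $|K|\ge re^{-4}>\Delta$, so by Rouch\'e's theorem each $w\in E$ is taken exactly once inside. Moreover, $K(-r)<w<K(r)$. By (B), $K$ is ghost-free up to $R$. Finally, (\ref{hnew}) gives
\begin{equation}
\label{attained}
\Big|c_jR^j-2L\int\cos j\theta\,d\sigma\Big|\le\delta'(L^j+2)=O(\epsilon L^{j+1})\ .
\end{equation}

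It remains to make $K$ entire and damped. We carry out the construction with $R+\Delta$ in place of $R$, which does not change the order of the error in (\ref{attained}). For any chosen $w_*\in E$, we can write
\begin{equation}
\label{standard}
K(s)=w_*+e^{k(s)}(s-s_{w_*})\ ,
\end{equation}
with $k$ real and holomorphic in $|s|<R+\Delta$. We replace $k$ by its Taylor polynomial of degree $d$ plus $\eta(-s)^{d+1}$, with $\eta>0$. This leaves $K$ unchanged through order $s^d$ and makes $k\to+\infty$ as $s\to-\infty$. For large $d$ and then small $\eta$, the change of $K$ on $|s|=R$ is smaller than its distance from $E$. By Rouch\'e's theorem and (B), the new function is still ghost-free up to $R$. The choice $w_*=0$ in case (ii) gives a zero-free gauge form factor. The choice $w_*=-M^2/2$ in case (iii) gives a scalar operator of the type (\ref{gauss}), with a polynomial in the exponent.

In particular, the point mass at $\theta=\pi$ gives $R/\Lambda_K^2\ge|c_1|R=2L+O(\epsilon L^2)$, which saturates (\ref{bound}). To solve for $R$, let $\Lambda^2\gg\Delta$ and let $R_*$ be the larger root of $R=2\Lambda^2\ln(R/c_E)$. For $R\ge R_*/2$, the function $R-2\Lambda^2L$ has derivative at least $1/2$, and $\Lambda^2\epsilon L^2=O(\Delta\ln(\Lambda^2/\Delta))$. Hence there is a constant $C$ with the following property. Among the functions with $\Lambda_K\le\Lambda$, none is ghost-free up to $R_*+C\Delta\ln(\Lambda^2/\Delta)$, and our construction gives one which is ghost-free up to $R_*-C\Delta\ln(\Lambda^2/\Delta)$. Expressing $R_*$ through the Lambert function \cite{Lambert}, we obtain our main result.

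\emph{For $\Lambda^2\gg\Delta$, the supremum of the squared mass of the lightest ghost over all entire form factors with $\Lambda_K\le\Lambda$ is}
\begin{equation}
\label{main}
\sup\Mg^2=-2\Lambda^2\,W_{-1}\Big(-\frac{c_E}{2\Lambda^2}\Big)+O\Big(\Delta\ln\frac{\Lambda^2}{\Delta}\Big)\ ,
\end{equation}
\emph{where $c_E=M^2/16$ and $\Delta=M^2$ in cases (i) and (ii). The same formula holds if only damped form factors of the type (\ref{standard}) are allowed. Moreover, for every probability measure $\sigma$, any finite number of the relations (\ref{attained}) is realized, with errors $O(\epsilon L^{j+1})$, by such a form factor which is ghost-free up to $R$.}

\section{Mixing of Different Form Factors}

The last two sections do not cover sectors such as that of the photon and the $Z$ boson, where fields with different form factors mix. We treat these here for form factors of finite order. Thus, we return to (\ref{mixed}) with
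\begin{equation}
k_i(s)=\sum_{j=1}^dk_{ij}s^j\ ;\qquad\Lambda^{-2}=\max_{i,j}|k_{ij}|^{1/j}\ ,
\end{equation}
so that $\Lambda$ is the lowest nonlocal scale in the sector. We keep $d$, $\mu_i^2$ and $U$ fixed, put $M^2=\|U\|$, and let $L_0=\ln(\Lambda^2/M^2)\to\infty$. We assume that
\begin{equation}
\label{generic}
\sum_{i\in S}U_{ii}\neq0\quad\text{for every nonempty set }S\text{ of fields}\ .
\end{equation}
For scalars this holds for generic $U$. For vectors $U\ge0$, so it always holds after we drop the fields with $U_{ii}=0$, which decouple.

We shall use Fej\'er's inequality \cite{Fejer}: if $1+\sum_{j=1}^da_j\cos j\theta\ge0$ for all $\theta$, then
\begin{equation}
|a_1|\le\kappa_d\equiv2\cos\frac{\pi}{d+2}\ .
\end{equation}
Equality holds for the polynomial proportional to $\big|\sum_{j=0}^d\sin\frac{(j+1)\pi}{d+2}\,e^{ij\theta}\big|^2$, all of whose coefficients are positive. Positivity also gives $|a_j|\le2$ for every $j$.

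Fix $0<\eta<1$ and define $R$ by $\max_i\max_{|s|=R}(-\re k_i)=(1+\eta)L_0$. Then $|k_{i1}|R\le\kappa_d(1+\eta)L_0$ and $|k_{ij}|R^j\le2(1+\eta)L_0$. Also, $|k_i|\le d$ for $|s|\le\Lambda^2$. For large $L_0$ it follows that
\begin{equation}
\label{Rrange}
\Lambda^2\le R\le(1+\eta)\kappa_d\Lambda^2L_0\ .
\end{equation}
We claim that there is a ghost in $|s|<R$ once $L_0$ is large enough.

Suppose that this fails along a sequence of models, and put $z=s/R$. Along a subsequence, $k_i(Rz)/L_0$ converges to a polynomial $p_i(z)$ with $p_i(0)=0$. Let $y_i=1+\re p_i$ and $y=\min_iy_i$. Since $y(0)=1$ and $\min_{|z|=1}y=-\eta$, the largest disc about the origin in which $y>0$ has a radius $\rho\in(0,1)$. By (\ref{Rrange}), the functions $X_i$ of (\ref{X}) satisfy
\begin{equation}
M^2|X_i|=e^{-L_0(y_i+o(1))}\qquad\text{uniformly for }\rho/2\le|z|\le1\ .
\end{equation}

Let $\Theta=\det(1-UX)=\det\Gamma\det X$, where $X$ now includes all the fields. On $|z|=\rho/2$ we have $\Theta=1+O(e^{-cL_0})$ for some $c>0$. By the argument principle, $\det\Gamma$ has $n$ zeros inside this circle, and by (A) it has no others in $|z|<1$. Thus $\ln\Theta=\sum_{j\in\mathbb Z}\Phi_jz^j$ is single-valued in $\rho/2\le|z|<1$, and its real part is at most $CL_0$. The Cauchy estimates on the inner circle and the positivity of $CL_0-\re\ln\Theta$ give, respectively,
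\begin{equation}
|\Phi_j|=O\big(e^{-cL_0}(\rho/2)^{-j}\big)\quad(j\in\mathbb Z)\ ;\qquad|\Phi_j|=O(L_0)\quad(j\ge1)\ .
\end{equation}
For $j\ge1$, we take the geometric mean of these bounds with weights $\tau$ and $1-\tau$, where $\tau>0$ is so small that $\rho(\rho/2)^{-\tau}<1$. Summing the series, we find, for some $c'>0$,
\begin{equation}
\label{flat}
\Theta=1+O(e^{-c'L_0})\qquad\text{for }\rho/2\le|z|\le\rho\ .
\end{equation}

Now $y$ vanishes somewhere on $|z|=\rho$. Near that point we can choose a closed disc $\mathcal B$ in $\rho/2<|z|<\rho$ on which $0<y<c'$, and on which $y_i\ne y_l$ whenever $p_i\ne p_l$. The minimum $y$ is attained on $\mathcal B$ by a fixed set $S$ of fields, all with the same $p_i$. Take $l\in S$. Expanding the determinant on $\mathcal B$, we get, for some $c''>0$,
\begin{equation}
s\,e^{k_l}(1-\Theta)=f+O(e^{-c''L_0})\ ;\qquad f=\sum_{i\in S}U_{ii}\,e^{k_l-k_i}\ .
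\end{equation}
The error comes from the fields outside $S$, from the higher powers of $X$, and from $\mu_i^2/s$. By (\ref{flat}) and $y<c'$, the left side is exponentially small in $L_0$, and hence so is $f$ on $\mathcal B$. On the unit disc, $|f|\le M^2e^{o(L_0)}$. The origin sees $\mathcal B$ with a fixed positive harmonic measure, so the maximum principle for $\ln|f|$ gives $f(0)\to0$. But $f(0)=\sum_{i\in S}U_{ii}$ is fixed and nonzero by (\ref{generic}). This contradiction proves the claim.

For the converse, we take the extremal coefficients $a_j$ and set, for all $i$,
\begin{equation}
k_i(s)=(1-\eta)L_0\sum_{j=1}^da_j\Big(-\frac sR\Big)^j\ ;\qquad R=(1-\eta)\kappa_d\Lambda^2L_0\ .
\end{equation}
These form factors are damped, and their scale is $\Lambda$ for large $L_0$. On $|s|=R$ we have $-\re k_i\le(1-\eta)L_0$, so $M^2|X_i|=O(e^{-\eta L_0})$. Therefore $\det\Gamma$ has exactly $n$ zeros in $|s|<R$, and $\Gamma(-R)<0<\Gamma(R)$. By (B), there is no ghost in this disc. Since $\eta$ is arbitrary, we reach our last result.

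\emph{Under the assumption (\ref{generic}), the supremum over all exponents $k_i$ of degree at most $d$ with lowest scale $\Lambda$ is}
\begin{equation}
\label{finiteorder}
\sup\Mg^2=\Big(2\cos\frac{\pi}{d+2}+o(1)\Big)\Lambda^2\ln\frac{\Lambda^2}{M^2}\qquad(\Lambda/M\to\infty)\ .
\end{equation}
The coefficient is $1$ for $d=1$, in agreement with (\ref{gaussghost}). As $d\to\infty$, it tends to the value $2$ found in (\ref{main}).

\section{Summary}

We studied the broken phase of nonlocal gauge theories with a local potential, without fixing the form factor. The Goldstone modes are always massless. Infinitely many ghosts appear as soon as the condensate changes the mass matrix of a damped field, and no mixing between fields removes them. For a common form factor, the largest possible mass of the lightest ghost is given by (\ref{main}), with the explicit bound (\ref{explicit}). For $\Lambda\gg M$, the best form factor raises this mass over its Gaussian value only by a factor which tends to $\sqrt2$. If such a model is used as an effective theory below its first ghost, its cutoff is therefore at most about $\Lambda\sqrt{2\ln(\Lambda^2/M^2)}$.

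The potential entered only through its invariance, its minimum and its second derivatives. The results thus apply also to Coleman--Weinberg breaking \cite{CW} in the approximation of \cite{GNPP}, where $V$ is replaced by the effective potential and the kinetic terms are kept classical. They do not apply to the ghost-free constructions of \cite{Hashi,Modesto,Nortier,CN}, whose potentials are nonlocal.

Two questions remain open. We have not included momentum-dependent self-energies, which can shift the poles and produce cuts. Also, for mixing fields with different form factors, we proved the mass bound only at finite order and under the condition (\ref{generic}). We expect the coefficient $2$ to hold there for arbitrary entire form factors, but we have not shown it.

\end{document}
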